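\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\br}[1]{\langle #1\rangle}
\def\pf{\noindent{\bf Proof.\quad}}
\def\endpf{\hfill$\Box$\medskip}

\begin{document}
\title{A strain rate blow up criterion for nonlinear elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the first singular time of a smooth motion of a compressible hyperelastic body in two or three dimensions, with clamped or traction-free boundary. If the material stays uniformly stable, then a finite time $T_*$ is singular exactly when the rate of strain tensor fails to belong to $L^1(0,T_*;L^\infty)$. Nothing is assumed about the spin, the acceleration, or the second spatial derivatives of the deformation. For a clamped body with a strongly elliptic stored energy, the stability assumption can be dropped.
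\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$, $n=2$ or $3$, be a bounded smooth domain. Divide the components of $\pa\Om$ into two disjoint groups $\Gamma_D$ and $\Gamma_N$, either of which may be empty. We study the equations of nonlinear elastodynamics
\begin{align}
y_{tt}&=\Div S(\nabla y)&&\text{in }\Om,\label{eq1}\\
y&=y^0&&\text{on }\Gamma_D,\label{eq2}\\
S(\nabla y)\nu&=0&&\text{on }\Gamma_N,\label{eq3}\\
(y,y_t)\big|_{t=0}&=(y^0,v^0).\label{eq4}
\end{align}
Here $y(x,t)\in\R^n$ is the position of the material point $x$, $\nu$ is the outer unit normal, and $S=W'$ is the Piola stress. The stored energy $W$ is a smooth function on the matrices of positive determinant. It is frame indifferent, that is, $W(QF)=W(F)$ for $Q\in SO(n)$, but it need not be isotropic or convex. We write
$$F=\nabla y=RU,\qquad L=F_tF^{-1},\qquad D=\tfrac12(L+L^T),$$
where $R\in SO(n)$ is the rotation and $U=(F^TF)^{1/2}$ is the stretch. Thus $L$ is the Eulerian velocity gradient and $D$ is the rate of strain.

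Short time existence for this quasilinear hyperbolic system is due to Hughes-Kato-Marsden \cite{HKM} in the whole space, and to Dafermos-Hrusa \cite{DH}, Shibata-Nakamura \cite{SN} and Koch \cite{Koch}, among others, in bounded domains. Smooth solutions can break down in finite time, as John \cite{John74} showed for plane waves. Agemi \cite{Agemi} and Sideris \cite{Sideris} obtained small global solutions in $\R^3$ under a null condition. For general materials and large data, one would like to know which quantity has to become singular when a solution breaks down.

The local theory needs a stability condition. Put $A=W''$, and let $\kappa(t)$ be the largest number $\kappa$ such that
\begin{equation}\label{LH}
A(F(x,t))[a\otimes\xi,a\otimes\xi]\ge\kappa|a|^2|\xi|^2\qquad\text{for all }x\in\overline\Om,\ a,\xi\in\R^n,
\end{equation}
and such that, for all $x\in\Gamma_N$ and $\phi\in C_c^\infty(\R^n,\R^n)$,
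\begin{equation}\label{AG}
\int_{\{z\cdot\nu(x)<0\}}A(F(x,t))[\nabla\phi(z),\nabla\phi(z)]\,dz\ge\kappa\int_{\{z\cdot\nu(x)<0\}}|\nabla\phi(z)|^2\,dz.
\end{equation}
For $\kappa>0$, (\ref{LH}) is strong ellipticity and (\ref{AG}) expresses the stability of the free surface. Suppose that the data are smooth and compatible to all orders, with $\det\nabla y^0>0$ on $\overline\Om$ and $\kappa(0)>0$. Then, by \cite{DH,SN,Koch}, for some $T>0$ the problem (\ref{eq1})-(\ref{eq4}) has a unique solution with
\begin{equation}\label{class}
y\in C^\infty(\overline\Om\times[0,T)),\qquad\det F>0,\qquad\kappa(t)>0\quad(0\le t<T).
\end{equation}
Denote by $T_*$ the supremum of such $T$. As usual in this theory, $y(\cdot,t)$ is not required to be globally injective.

The classical continuation principle (see \cite{Majda,Koch}) asks that $F$ stay in a compact set of stable states and that all of $\nabla^2y$, $\nabla y_t$ and $y_{tt}$ lie in $L^1_tL^\infty_x$. Much less is needed for fluids. An incompressible Euler flow is controlled by its vorticity, by Beale-Kato-Majda \cite{BKM}, and also by its rate of strain, by Ponce \cite{Ponce}. Kozono-Taniuchi \cite{KT} replaced $L^\infty$ by $BMO$. Huang-Li-Xin \cite{HLX} proved a rate of strain criterion for viscous compressible fluids, and Hu-Wang \cite{HW} a velocity gradient criterion for viscoelastic ones. Both proofs use the viscosity. The criterion of Hu-Hynd \cite{HH} for inviscid incompressible neo-Hookean materials involves spatial derivatives of $F$. To our knowledge, it has remained open whether Ponce's criterion holds for elastic solids, where there is no dissipation. We show that it does.

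\begin{theorem}\label{main}
Let $n=2$ or $3$, and let $y$ be the solution of (\ref{eq1})-(\ref{eq4}) with maximal time $T_*<\infty$. Then either $\inf_{t<T_*}\kappa(t)=0$, or
\begin{equation}\label{crit}
\int_0^{T_*}\|D(t)\|_{L^\infty(\Om)}\,dt=\infty.
\end{equation}
If $\Gamma_N=\emptyset$ and $W$ is strongly elliptic at every matrix of positive determinant, then (\ref{crit}) always holds.
\end{theorem}

Neither alternative can occur at a time before $T_*$, so the theorem characterizes $T_*$. Its last statement covers, for example, $W(F)=\frac\mu2|F|^2+h(\det F)$ with $\mu>0$ and $h$ smooth and convex. The theorem is similar in spirit to the criteria of Klainerman-Rodnianski \cite{KR} and Wang \cite{Wang} for the Einstein equations, which involve the deformation tensor of a time foliation. The proofs are different.

When a shock first forms in a simple wave, the strain is still continuous. For singularities of this kind our argument gives more. Define
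$$\|D\|_{BMO}=\sup_{B\subset\Om}\Big(\frac1{|B|}\int_B|D-D_B|^2\,dx\Big)^{1/2},$$
where $B$ runs over balls and $D_B$ is the mean of $D$ on $B$.

\begin{corollary}\label{cor}
Suppose that $T_*<\infty$ and $\inf_{t<T_*}\kappa(t)>0$. Suppose also that $U$ and $U^{-1}$ are bounded, and that the functions $U(\cdot,t)$, $t<T_*$, are equicontinuous on $\overline\Om$. Then
$$\int_0^{T_*}\|D(t)\|_{BMO}\,dt=\infty.$$
\end{corollary}

As in \cite{DH}, we differentiate the equation only in time and recover spatial derivatives by ellipticity. As in \cite{BKM}, we conclude with a logarithmic Gronwall argument. Two further points are needed. First, the energies with up to three time derivatives can be corrected so that every term in their derivatives contains the factor $F_t$. Corrected energies built on time derivatives are familiar for Schr\"odinger equations, see \cite{OV}. Three derivatives suffice because $n\le3$, and we make no claim in higher dimensions. Second, $D$ gives no modulus of continuity for the rotation $R$, and hence none for the coefficients $A(F)$. We use instead the principle, due to John \cite{John61}, that the strain controls the mean oscillation of the rotation.

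\section{Proof of Theorem \ref{main}}

The proof rests on five lemmas. In all of them, $y$ is a solution satisfying (\ref{class}) with $T<\infty$, and we assume that for $t<T$ and $x,x'\in\overline\Om$,
\begin{equation}\label{H}
|F|+|F^{-1}|\le M,\qquad\kappa(t)\ge\kappa_0>0,\qquad|U(x,t)-U(x',t)|\le\omega(|x-x'|),
\end{equation}
where $\omega$ is nondecreasing and $\omega(0+)=0$. Positive constants $c,C$ may depend on $\Om$, $W$, the data, $T$, $M$, $\kappa_0$ and $\omega$, but never on $t$. Since $F$ stays in a compact set, each derivative of $W$ is bounded along the solution.

We write $\|\cdot\|_p$ for the $L^p$ norm, $H^1_D$ for the space of $H^1(\Om,\R^n)$ functions vanishing on $\Gamma_D$, and
$$y_k=\pa_t^ky,\qquad F_k=\pa_t^kF,\qquad\pa=(\pa_t,\nabla).$$
Note that $y_k\in H^1_D$ for $k\ge1$. Apply $\pa_t^k$ to (\ref{eq1}) and (\ref{eq3}), and test with $y_{k+1}$. This gives
\begin{equation}\label{basic}
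\frac12\frac d{dt}\|y_{k+1}\|_2^2+\int_\Om\pa_t^k\big(S(F)\big):F_{k+1}\,dx=0,\qquad k\ge0.
\end{equation}
The case $k=0$ is conservation of energy, and it yields
\begin{equation}\label{E0}
\|y_1\|_2+\|y-y^0\|_2\le C.
\end{equation}

We also fix an extension operator. For $i=1,2$, let $\Phi_i$ be the identity on $\overline\Om$, and let $\Phi_i(x+s\nu(x))=x-is\nu(x)$ for $x\in\pa\Om$ and small $s>0$. Take a smooth cutoff $\chi_0$, equal to $1$ on $\overline\Om$ and supported where these maps are defined, and put
$$\mathcal Eg=\chi_0\,(3g\circ\Phi_1-2g\circ\Phi_2).$$
Then $\mathcal E$ is bounded on $L^\infty$ and on $H^2$.

\begin{lemma}\label{L1}
Let $\ve>0$, and let $g$ be $F(t)$ or $R(t)^T$. Then $\mathcal Eg=g'+g''$, where both terms have compact support and
$$\|g'\|_{C^2(\R^n)}\le C_\ve,\qquad\|g''\|_{BMO(\R^n)}+\|g''\|_{L^6(\R^n)}\le\ve.$$
\end{lemma}

\pf We use the rigidity theorem of Friesecke-James-M\"uller \cite{FJM1,FJM2}. If $V$ is a bounded Lipschitz domain and $u\in H^1(V,\R^n)$, there is $Q\in SO(n)$ such that
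$$\|\nabla u-Q\|_{L^2(V)}\le C_V\|\operatorname{dist}(\nabla u,SO(n))\|_{L^2(V)}.$$
The constant is invariant under dilations, and is uniform over uniformly bi-Lipschitz images of a fixed domain.

Let $r$ be small. Let $B$ be either a ball $B_r(x_0)\subset\Om$, or a set $B_r(x_0)\cap\Om$ with $x_0\in\pa\Om$. Put $U_0=U(x_0,t)$ and $u(z)=y(U_0^{-1}z,t)$ on $V=U_0B$. The gradient $\nabla u=RUU_0^{-1}$ lies within $C\omega(r)$ of $SO(n)$. Hence, for some rotation $Q$,
$$\frac1{|B|}\int_B\big(|F-QU_0|^2+|R-Q|^2\big)\,dx\le C\omega(r)^2.$$
Every set $B_r(x)\cap\Om$ with $x\in\overline\Om$ lies in such a set $B$ of radius at most $2r$. The maps $\Phi_i$ are Lipschitz and at most two-to-one, and their Jacobians are bounded away from zero. Therefore the mean oscillation of $h=\mathcal Eg$ on any ball of radius at most $r$ is bounded by $\mu(r)=C(\omega(Cr)+r)$.

Following Sarason \cite{Sarason}, let $g'$ be the mollification of $h$ at scale $r$, and let $g''=h-g'$. Then $\|g'\|_{C^2}\le Cr^{-2}$, and
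$$|\nabla g'|\le\frac{C\mu(2r)}r,\qquad\frac1{|B_r|}\int_{B_r(x)}|g''|\le C\mu(2r)\quad\text{for all }x\in\R^n.$$
The first bound controls the mean oscillation of $g''$ on balls of radius at most $r$. The second controls it on larger balls, and also controls $\|g''\|_1$. So $\|g''\|_{BMO}+\|g''\|_1\le C\mu(2r)$. Since $\|g''\|_\infty\le C$, it remains to choose $r$ small.
\endpf

\begin{lemma}\label{L2}
For all $t<T$, $w\in H^1_D$ and $\ve>0$,
\begin{gather}
\int_\Om A(F)[\nabla w,\nabla w]\,dx\ge c\|\nabla w\|_2^2-C\|w\|_2^2,\label{Gar}\\
\|\nabla F\|_4^2\le\ve\|F\|_{H^2}+C_\ve.\label{GN}
\end{gather}
\end{lemma}

\pf For compactly supported $h\in H^2(\R^n)$ one has $\|\nabla h\|_4^2\le C\|h\|_{BMO}\|\nabla^2h\|_2$, see \cite{Str}. Apply this to the part $g''$ of $\mathcal EF$, for which $\|\nabla^2g''\|_2\le C\|F\|_{H^2}+C_\ve$. This proves (\ref{GN}).

We turn to (\ref{Gar}). Frame indifference gives
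\begin{equation}\label{frame}
A(F)[H,H]=A(U)[R^TH,R^TH].
\end{equation}
So (\ref{LH}) and (\ref{AG}) hold with $U$ in place of $F$, with the constant $\kappa_0$. The coefficients $A(U)$ have a modulus of continuity independent of $t$. Hence the usual freezing of coefficients gives
\begin{equation}\label{GarU}
\int_\Om A(U)[\nabla\zeta,\nabla\zeta]\,dx\ge c\|\nabla\zeta\|_2^2-C\|\zeta\|_2^2,\qquad\zeta\in H^1_D.
\end{equation}
Here one uses (\ref{LH}) and Plancherel's theorem in the interior and, after extension by zero, near $\Gamma_D$. Near $\Gamma_N$ one flattens the boundary and uses (\ref{AG}).

It remains to show that $R^T\nabla w$ is close to the gradient of some $\zeta\in H^1_D$. Extend $w$ by zero across $\Gamma_D$, and by reflection and cutoff across $\Gamma_N$. The extension $\bar w$ satisfies $\|\bar w\|_{H^1(\R^n)}\le C\|w\|_{H^1}$, and it vanishes on a fixed exterior collar $V$ of $\Gamma_D$. Fix a ball $B^*\supset\overline{\Om\cup V}$, and split $\mathcal E(R^T)=g'+g''$ by Lemma \ref{L1}. Let $\mathcal Q=\nabla\Delta^{-1}\Div$ act on the rows of a matrix, and define $\zeta''$ by
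$$\nabla\zeta''=\mathcal Q(g''\nabla\bar w),\qquad\int_{B^*}\zeta''\,dx=0.$$
Since $\mathcal Q$ fixes gradients, the $i$-th row of $e=\nabla\zeta''-g''\nabla\bar w$ is $\sum_j[\mathcal Q,g''_{ij}]\nabla\bar w_j$. By the theorem of Coifman-Rochberg-Weiss \cite{CRW}, the commutator $[\mathcal Q,h]$ has norm at most $C\|h\|_{BMO}$ on $L^2(\R^n)$. Thus
$$\|e\|_{L^2(\R^n)}\le C\ve\|w\|_{H^1}.$$
By the Sobolev-Poincar\'e inequality and the boundedness of $\mathcal Q$ on $L^{3/2}$,
$$\|\zeta''\|_{L^2(B^*)}\le C\|g''\nabla\bar w\|_{3/2}\le C\|g''\|_6\|\nabla\bar w\|_2\le C\ve\|w\|_{H^1}.$$
On $V$ we have $\nabla\zeta''=e$, so $\|\zeta''\|_{H^1(V)}\le C\ve\|w\|_{H^1}$. Reflecting from $V$ into $\Om$, we find $\eta\in H^1(\Om)$ with $\eta=\zeta''$ on $\Gamma_D$ and $\|\eta\|_{H^1}\le C\ve\|w\|_{H^1}$.

The function $\zeta=g'w+\zeta''-\eta$ belongs to $H^1_D$, and $\nabla\zeta-R^T\nabla w=(\nabla g')w+e-\nabla\eta$ in $\Om$. Therefore
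$$\rho:=\|\nabla\zeta-R^T\nabla w\|_2+\|\zeta\|_2\le C\ve\|\nabla w\|_2+C_\ve\|w\|_2.$$
Now (\ref{frame}) and (\ref{GarU}) give
$$\int_\Om A(F)[\nabla w,\nabla w]\,dx\ge\frac c2\|\nabla\zeta\|_2^2-C\rho^2\ge\frac c4\|\nabla w\|_2^2-C\rho^2,$$
with $c$ and $C$ independent of $\ve$. A small $\ve$ yields (\ref{Gar}).
\endpf

Next we bound all derivatives in terms of time derivatives. Set
$$X_k=1+\sum_{l=1}^{k+1}\|\pa^ly\|_2,\qquad N_k=\|y_{k+1}\|_2^2+\|F_k\|_2^2,\qquad\Pi_k=\sum\big\||\pa^{l_1}F|\cdots|\pa^{l_p}F|\big\|_2.$$
The last sum is over $p\ge2$ and $l_i\ge1$ with $l_1+\dots+l_p\le k$.

\begin{lemma}\label{L3}
For each $k\ge2$,
\begin{equation}\label{ell}
X_k\le C_k\big(N_k^{1/2}+X_{k-1}+\Pi_k\big).
\end{equation}
\end{lemma}

\pf Fix $t$ and write $A=A(F)$. Let $m\ge1$, and let $w$, $P$, $f$ be smooth on $\overline\Om$, with
$$\Div P=f\ \text{ in }\Om,\qquad w=0\ \text{ on }\Gamma_D,\qquad P\nu=0\ \text{ on }\Gamma_N.$$
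We claim that $\|w\|_{H^{m+1}}\le C_mJ$, where
\begin{equation}\label{J}
J=\|f\|_{H^{m-1}}+\|P\|_{H^{m-1}}+\|w\|_{H^m}+\sum_{|\alpha|=m}\|\pa_x^\alpha P-A\nabla\pa_x^\alpha w\|_2.
\end{equation}
The argument is classical. We give it to show that no derivative of $A$ enters the constant.

Extend $\nu$ to a smooth unit field on an interior collar of $\pa\Om$. Let $\chi$ be a cutoff supported in this collar and equal to $1$ near $\pa\Om$. Put $\mathcal N=\chi\,\nu\cdot\nabla$ and $Z_i=\pa_{x_i}-\nu_i\mathcal N$. The fields $Z_i$ are tangent to $\pa\Om$, so they can be integrated by parts without boundary terms.

Let $Z$ be a product of $m$ of the $Z_i$, let $Z^*$ be its adjoint, and put $\psi=Zw$. Both $\psi$ and $Z^*\psi$ vanish on $\Gamma_D$. Hence
$$\int_\Om ZP:\nabla\psi\,dx=-\int_\Om f\cdot Z^*\psi\,dx+\int_\Om P:[Z^*,\nabla]\psi\,dx.$$
Each of $Z^*\psi$ and $[Z^*,\nabla]\psi$ is a sum of terms in which at most $m-1$ of the $Z_i$ act on an expression of order at most one in $\psi$. Moving these fields onto $f$ and $P$, we bound the right side by $CJ\|\psi\|_{H^1}$. Also $\|ZP-A\nabla\psi\|_2+\|\psi\|_2\le CJ$. So (\ref{Gar}) gives $\|Zw\|_{H^1}\le CJ$.

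Up to lower order terms, every derivative of $w$ of order $m+1$ is a combination of terms $\mathcal N^lZ'w$, where $Z'$ is a product of $m+1-l$ of the $Z_i$. We have just bounded those with $l\le1$. For $l\ge2$, apply $\mathcal N^{l-2}Z'$ to $\Div P=f$, and replace each $\pa_x^\alpha P$ with $|\alpha|=m$ by $A\nabla\pa_x^\alpha w$. Then substitute $\pa_{x_i}=Z_i+\nu_i\mathcal N$. This expresses the vector with components
$$\sum_{j,p,q}A_{ip,jq}\,\nu_p\nu_q\,\mathcal N^lZ'w_j$$
through terms with fewer factors $\mathcal N$, up to an error of $L^2$ norm at most $CJ$. By (\ref{LH}), the matrix $\big(\sum_{p,q}A_{ip,jq}\nu_p\nu_q\big)_{ij}$ has a bounded inverse on the support of $\chi$. The claim follows by induction on $l$.

Now apply the claim, for $j=k-1,k-2,\dots,0$ in turn, to
$$w=\pa_t^j(y-y^0),\qquad P=\pa_t^j\big(S(F)\big),\qquad f=y_{j+2},\qquad m=k-j.$$
By the chain rule and (\ref{E0}), the last three terms of (\ref{J}) are at most $C(X_{k-1}+\Pi_k)$. The first term is $\|y_{j+2}\|_{H^{k-j-1}}$. For $j\ge k-2$ it is at most $N_k^{1/2}+X_{k-1}$. For smaller $j$ it was bounded in step $j+2$. This proves (\ref{ell}).
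\endpf

The main estimate is the following. Put
$$b(t)=\|F_1(t)\|_\infty,\qquad Y(t)=\int_0^tb(s)\,ds.$$

\begin{lemma}\label{L4}
For all $t<T$, we have $X_3(t)\le Ce^{CY(t)}$.
\end{lemma}

\pf We denote by $\G$ any function of the form $Ce^{CY(t)}$. Sums and products of such functions, and the integrals $\int_0^tb\,\G\,ds$, are again bounded by such functions. By Gronwall's inequality, for continuous $h\ge0$,
\begin{equation}\label{Gron}
h(t)\le\G(t)+C\int_0^tbh\,ds\quad\text{implies}\quad h\le\G.
\end{equation}
We abbreviate
$$\br{i_1\cdots i_m}=W^{(m)}(F)[F_{i_1},\dots,F_{i_m}].$$
This expression is symmetric in its indices. Its time derivative is $\br{1\,i_1\cdots i_m}$ plus the $m$ terms obtained by raising one index by $1$. For $k=1,2,3$, the integrand in (\ref{basic}) equals, respectively,
$$\br{12},\qquad\br{23}+\br{113},\qquad\br{34}+3\br{124}+\br{1114}.$$

\medskip
\noindent{\it Step 1: one time derivative.} Let $E_1=\frac12\int_\Om(|y_2|^2+\br{11})\,dx$. By (\ref{basic}),
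$$\frac{dE_1}{dt}=\frac12\int_\Om\br{111}\,dx\le CbN_1.$$
By (\ref{Gar}) and (\ref{E0}), $N_1\le CE_1+C$. So (\ref{Gron}) gives $N_1\le\G$.

\medskip
\noindent{\it Step 2: two time derivatives.} Let
$$E_2=\int_\Om\Big(\frac12|y_3|^2+\frac12\br{22}+\br{112}\Big)dx,\qquad h=N_2+\|F_1\|_4^4.$$
By (\ref{basic}) and the Cauchy-Schwarz inequality,
$$\frac{dE_2}{dt}=\int_\Om\Big(\frac52\br{122}+\br{1112}\Big)dx\le Cbh,\qquad\frac d{dt}\|F_1\|_4^4\le4b\|F_1\|_4^2\|F_2\|_2\le Cbh.$$
By (\ref{Gar}) and Young's inequality, $h\le CE_2+C\|F_1\|_4^4+C\|y_2\|_2^2$. So Step 1 and (\ref{Gron}) give $h\le\G$.

It follows that $X_1+\Pi_2\le\G+C\|\nabla F\|_4^2$. From (\ref{ell}) and (\ref{GN}) with a small $\ve$, we get
$$X_2\le\G+C\|\nabla F\|_4^2\le\G+\tfrac12X_2.$$
Since $H^1\subset L^6$ for $n\le3$, we conclude that
\begin{equation}\label{X2}
X_2+\|\pa F\|_6\le\G,\qquad\|\pa^2F\|_3\le\|\pa^2F\|_2^{1/2}\|\pa^2F\|_6^{1/2}\le\G X_3^{1/2}.
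\end{equation}

\medskip
\noindent{\it Step 3: three time derivatives.} By (\ref{X2}) and H\"older's inequality, $\Pi_3\le\G X_3^{1/2}$. Thus (\ref{ell}) and Young's inequality give
\begin{equation}\label{X3}
X_3\le CN_3^{1/2}+\G.
\end{equation}
Put $\Lambda=\|F_1\|_6^6+\|F_2\|_3^3$. By (\ref{X2}) and (\ref{X3}), for each $\ve>0$,
\begin{equation}\label{Lam}
\Lambda\le\G X_3^{3/2}\le\ve N_3+\G,
\end{equation}
where the last $\G$ depends on $\ve$.

We compute
\begin{align*}
\pa_t\big(\tfrac12\br{33}\big)&=\br{34}+\tfrac12\br{133},\\
\pa_t\big(3\br{123}\big)&=3\br{124}+3\br{133}+3\br{223}+3\br{1123},\\
\pa_t\br{1113}&=\br{1114}+3\br{1123}+\br{11113},\\
\pa_t\br{222}&=3\br{223}+\br{1222}.
\end{align*}
The first three lines produce the integrand of (\ref{basic}) together with error terms. The only error term without a factor $F_1$ is $3\br{223}$, and the fourth line removes it. Accordingly we define
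$$E_3=\int_\Om\Big(\frac12|y_4|^2+\frac12\br{33}+3\br{123}+\br{1113}-\br{222}\Big)dx,$$
and obtain from (\ref{basic}) the identity
\begin{equation}\label{E3}
\frac{dE_3}{dt}=\int_\Om\Big(\frac72\br{133}+6\br{1123}+\br{11113}-\br{1222}\Big)dx.
\end{equation}
Bound one factor $F_1$ in each term by $b$, and use $|F_1|^2|F_2|^2\le|F_1|^6+|F_2|^3$. With (\ref{Lam}), this gives
$$\frac{dE_3}{dt}\le Cb(N_3+\Lambda)\le CbN_3+b\,\G.$$
On the other hand, (\ref{Gar}) and Young's inequality give $E_3\ge cN_3-C\|y_3\|_2^2-C\Lambda$. Taking $\ve$ small in (\ref{Lam}), we find $N_3\le CE_3+\G$. Hence $N_3\le\G$ by (\ref{Gron}), and the lemma follows from (\ref{X3}).
\endpf

The last lemma is a logarithmic inequality of the type used in \cite{BKM,KT}. Its constant must not depend on the smoothness of the deformed boundary, so we use only interior balls.

\begin{lemma}\label{L5}
For all $t<T$,
$$\|L\|_\infty\le C+C\|D\|_{BMO}\ln\big(e+\|L\|_{C^{1/2}(\overline\Om)}\big).$$
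\end{lemma}

\pf Put $\lambda=2M^2$. Let $B=B_r(x_0)$ be a ball such that $\lambda B=B_{\lambda r}(x_0)\subset\Om$. We first show that
\begin{equation}\label{osc}
\frac1{|B|}\int_B|L-L_B|\,dx\le C\|D\|_{BMO},\qquad|L_B|\le C\|D\|_{BMO}+Cr^{-1-n/2}.
\end{equation}

The map $y=y(\cdot,t)$ is a local diffeomorphism with $|F^{-1}|\le M$. So every segment from $y(x_0)$ of length less than $2Mr$ lifts to a path from $x_0$ inside $\lambda B$. As in \cite{John68}, these lifts define a smooth map $\Psi$ from $\widetilde B=B_{2Mr}(y(x_0))$ into $\lambda B$, with $y\circ\Psi=\mathrm{id}$ and $\Psi(y(x_0))=x_0$. Since $|F|\le M$, we have $y(B)\subset\widetilde B$, and uniqueness of lifts gives $\Psi\circ y=\mathrm{id}$ on $B$. Thus $\Psi$ is injective, $B\subset\Psi(\widetilde B)\subset\lambda B$, and the Jacobian of $\Psi$ lies between two positive constants.

The Eulerian velocity $v=y_1\circ\Psi$ satisfies $\nabla v=L\circ\Psi$. Let $K$ be the mean of $\nabla v$ on $\widetilde B$. Korn's inequality on $\widetilde B$, applied to $v(z)-D_{\lambda B}z$, gives
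$$\int_{\widetilde B}|\nabla v-K|^2\,dz\le C\int_{\widetilde B}|D\circ\Psi-D_{\lambda B}|^2\,dz\le Cr^n\|D\|_{BMO}^2.$$
Changing variables, we obtain the first bound in (\ref{osc}), and also $|L_B-K|\le C\|D\|_{BMO}$. Let $\varphi$ be a standard bump function on $\widetilde B$ with integral $1$. Then, by (\ref{E0}),
$$|K|\le\int\varphi\,|\nabla v-K|\,dz+\int|\nabla\varphi|\,|v|\,dz\le C\|D\|_{BMO}+Cr^{-1-n/2}.$$
This proves (\ref{osc}).

The domain $\Om$ satisfies an interior cone condition. So there are $s_0>0$ and $\sigma\in(0,1)$ such that each $x\in\overline\Om$ has a unit vector $\xi$ with $B_{\sigma s}(x+s\xi)\subset\Om$ for $0<s\le s_0$. Put
$$q=1-\frac\sigma{2\lambda},\qquad s_i=s_0q^i,\qquad B^i=B_{\sigma s_i/\lambda}(x+s_i\xi).$$
Each $B^i$ satisfies (\ref{osc}), and $B^i\cap B^{i+1}$ contains a ball of half the radius of $B^i$. Hence $|L_{B^{i+1}}-L_{B^i}|\le C\|D\|_{BMO}$, and for every $i\ge0$,
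$$|L(x)|\le|L_{B^i}|+|L(x)-L_{B^i}|\le C+C(i+1)\|D\|_{BMO}+Cq^{i/2}\|L\|_{C^{1/2}}.$$
Choose the least $i$ for which $q^{i/2}\|L\|_{C^{1/2}}\le1$.
\endpf

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Suppose, for a contradiction, that
$$\inf_{t<T_*}\kappa(t)>0\qquad\text{and}\qquad\int_0^{T_*}\|D\|_\infty\,dt<\infty.$$
For every $\xi\in\R^n$ we have
$$\pa_t|F\xi|^2=2\,DF\xi\cdot F\xi,\qquad\pa_t(U^2)=2F^TDF.$$
The first identity bounds $F$ and $F^{-1}$. The second then shows that $t\mapsto U^2(\cdot,t)$ extends to a continuous map from $[0,T_*]$ to $C(\overline\Om)$. Its image is compact, hence equicontinuous. Taking square roots, we see that (\ref{H}) holds with $T=T_*$. Moreover,
\begin{equation}\label{BMOint}
\int_0^{T_*}\|D\|_{BMO}\,dt<\infty.
\end{equation}
From here on we use only (\ref{H}) and (\ref{BMOint}).

Since $H^2\subset C^{1/2}$, Lemma \ref{L4} gives $\|L\|_{C^{1/2}}\le CX_3^2\le Ce^{CY}$. So by Lemma \ref{L5},
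$$\frac{dY}{dt}=\|LF\|_\infty\le C\big(1+\|D\|_{BMO}\big)(1+Y).$$
By (\ref{BMOint}) and Gronwall's inequality, $Y$ is bounded on $[0,T_*)$. By Lemma \ref{L4}, so is $X_3$.

We now show by induction that every $X_k$ is bounded. Let $k\ge4$, and suppose that $X_{k-1}$ is bounded. Then $\pa^lF$ is bounded in $L^\infty$ for $l\le k-3$, in $L^6$ for $l=k-2$, and in $L^2$ for $l=k-1$. Consider a product of at least two derivatives of $F$, each of positive order, with total order at most $k+1$. There are three cases.
\begin{itemize}
\item All factors have order at most $k-2$. At most two of them have order $k-2$, because $3(k-2)>k+1$. So the product is bounded in $L^2$.
\item One factor has order $k-1$. If the total order is $k$, the other factor is $\pa F$, and the product is bounded in $L^2$. If it is $k+1$, the other factors have total order $2$, so their product is bounded in $L^6$. The whole product then has $L^2$ norm at most $C\|\pa^{k-1}F\|_3\le CX_k$.
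\item One factor has order $k$. The other is $\pa F$, and the $L^2$ norm is at most $CX_k$.
\end{itemize}
Write $\pa_t^k(S(F))=A(F)F_k+H_k$. The three cases show that
$$\Pi_k+\|H_k\|_2\le C,\qquad\|\pa_tH_k\|_2\le CX_k.$$
In particular $X_k\le C(1+N_k^{1/2})$, by (\ref{ell}). Let
$$E_k=\int_\Om\Big(\frac12|y_{k+1}|^2+\frac12\br{kk}+H_k:F_k\Big)dx.$$
By (\ref{Gar}) and (\ref{basic}),
$$N_k\le CE_k+C,\qquad\frac{dE_k}{dt}=\int_\Om\Big(\frac12\br{1kk}+\pa_tH_k:F_k\Big)dx\le C(1+N_k).$$
Hence $N_k$ and $X_k$ are bounded, which completes the induction.

Thus $y$ extends to a smooth solution on $\overline\Om\times[0,T_*]$, with $\det F>0$ and $\kappa(T_*)\ge\kappa_0$. Its Cauchy data at $T_*$ are therefore smooth and compatible to all orders. The local existence theorem continues $y$ past $T_*$, contrary to the definition of $T_*$.

Finally, let $\Gamma_N=\emptyset$, let $W$ be strongly elliptic everywhere, and suppose that (\ref{crit}) fails. As shown above, $F$ then stays in a compact set of matrices of positive determinant. On this set (\ref{LH}) holds with a uniform $\kappa>0$, and (\ref{AG}) is vacuous. So $\inf_{t<T_*}\kappa(t)>0$, and we reach the same contradiction.
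\endpf

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.} Since $|F|=|U|$ and $|F^{-1}|=|U^{-1}|$, the hypotheses give (\ref{H}) with $T=T_*$. If (\ref{BMOint}) also held, the preceding proof would continue $y$ past $T_*$. So (\ref{BMOint}) fails.
\endpf

\end{document}
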